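\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eqdef}{\triangleq}

\begin{document}
\title{A Sphere-Packing Proof of the Cai--Schwartz Bound\\
on the Field Size of LRCs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the lower bound of Cai and
Schwartz on the field size of optimal locally repairable codes (LRCs).
A single count of low-weight vectors in a product of local codes
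handles both even and odd locality, and gives exactly the original
constants. The structure of the repair sets, which the original proof
imports, is proved here as well. We also give brief proofs that the
cyclic maximally recoverable (MR) codes of Cai and Schwartz have the
claimed parameters, and that a previously known MR code cannot always be
permuted into a cyclic one.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{distributed} storage system has to rebuild lost data
often, and each rebuild should involve few disks. Locally repairable
codes (LRCs) serve this purpose~\cite{GHSY}. In a code with
$(r,\delta)$-locality~\cite{PKLK}, every symbol belongs to a set of at
most $r+\delta-1$ symbols that can correct $\delta-1$ erasures on its
own. Locality limits the minimum distance through a Singleton-type
bound, and codes that meet this bound are called optimal. Since
arithmetic is cheaper in small fields, one would like to know how small
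the field of an optimal LRC can be.

Optimal LRCs over fields of size linear in the length were constructed
in~\cite{TB}. Lower bounds on the field size were obtained in~\cite{GXY}
for $\delta=2$, in~\cite{CMST} for general $\delta$, and recently
in~\cite{ZC} without divisibility assumptions. These works eliminate the
local parity checks and apply the Hamming bound to the resulting
auxiliary code. Cai and Schwartz~\cite{CS} proved a different bound for
codes whose dimension is a multiple of $r$. It is their main bound, and
for $r=2$ it determines the smallest possible field for several families
of codes, including a family of cyclic maximally recoverable (MR) codes
that they constructed.

The proof in~\cite{CS}, which is the only one we know of, has four
parts. It quotes a structure theorem for repair
sets~\cite{SDYL,CMST}, and it quotes a parameter-reduction
lemma~\cite{CMST}. It then carries out two separate eliminations on block
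parity-check matrices, one for even $r$ and one for odd $r$. Each of them
produces a family of subspaces that meet pairwise in zero.

In this paper we show that the bound is a sphere-packing bound. The code
lies in the product of its local codes, and the low-weight vectors of
this product lie in distinct cosets of the code. Comparing the number of
such vectors with the number of cosets proves the theorem. Odd $r$
requires only that one coordinate be shortened first. There are no matrix
eliminations and no reduction lemma. We also derive the structure of the
repair sets from one short induction, so the proof uses nothing beyond
linear algebra and the classical Singleton bound.

The tools are not new. Packing spheres in the space defined by the local
checks is due to Wang, Zhang, and Lin~\cite{WZL} for binary codes with
$\delta=2$, following the case $r=2$ in~\cite{GC}. A $q$-ary version is
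due to Fang \emph{et al.}~\cite{FCXF}; see also~\cite{Roth,ABHMT}. The
structure theorem is due to Song \emph{et al.}~\cite{SDYL}, and our proof
of it condenses the greedy argument of~\cite{GHSY,PKLK,SDYL}, using
nullity as in~\cite{WFEH}. Our last inequality is the one reached
in~\cite{CS}. The contribution is the observation that sphere packing
gives it directly, for all $r$ and $\delta$.

Section~\ref{sec-pre} fixes notation, and Section~\ref{sec-bound}
contains the whole proof of the bound. Section~\ref{sec-mr}, on which
that proof does not depend, treats the cyclic MR codes.
Section~\ref{sec-con} concludes. Statement numbers in~\cite{CS} refer to
its arXiv version.

\section{Preliminaries}\label{sec-pre}

We write $[n]\eqdef\{0,1,\dots,n-1\}$. Let $\cC$ be an $[n,k,d]_q$ linear
code, and fix a generator matrix for it. For $X\subseteq[n]$, let
$\cC|_X$ be the restriction of $\cC$ to $X$, let $\spn(X)$ be the span of
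the columns indexed by $X$, and let $\rank(X)$ be its dimension. The
\emph{nullity} of $X$ is
\[ \nu(X)\eqdef |X|-\rank(X). \]
Adding a coordinate to $X$ never decreases $\nu(X)$. Throughout,
$r\geq1$ and $\delta\geq2$ are integers, and
\[ a\eqdef r+\delta-1. \]

\subsection{Locally Repairable Codes}

\begin{definition}[\cite{PKLK}]
A non-empty set $S\subseteq[n]$ is a \emph{repair set} if $|S|\leq a$ and
every non-zero word of $\cC|_S$ has weight at least $\delta$. The code has
\emph{all-symbol $(r,\delta)$-locality} if its repair sets cover $[n]$.
\end{definition}

Every such code satisfies~\cite{PKLK}
\begin{equation}\label{eq:singleton}
d\leq n-k+1-\left(\lceil k/r\rceil-1\right)(\delta-1),
\end{equation}
and it is an \emph{optimal LRC} if equality holds. For $k=ur$, optimality
means
\begin{equation}\label{eq:opt}
n-d=k-1+(u-1)(\delta-1)=ua-\delta.
\end{equation}

\subsection{Maximally Recoverable Codes}

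The next definition is needed only in Section~\ref{sec-mr}.

\begin{definition}[see~\cite{GGY,CS}]
An \emph{$(n,r,h,\delta,q)$-MR code} is an $[n=ma,mr-h]_q$ code whose
coordinates are partitioned into $m$ repair sets of size $a$, and which
corrects every erasure pattern made of $\delta-1$ coordinates from each
of these sets and any $h$ further coordinates.
\end{definition}

\section{The Bound on Optimal LRCs}\label{sec-bound}

In this section $\cC$ is an optimal $[n,k,d]_q$ LRC with all-symbol
$(r,\delta)$-locality, where $k=ur$ and $u\geq2$. We first determine its
repair sets, and then count.

Let $S$ be a repair set, and let $E\subseteq S$ with $|E|\leq\delta-1$. A
codeword that vanishes on $S\setminus E$ vanishes on $S$, so
$\spn(S\setminus E)=\spn(S)$. Hence $\rank(S)\leq r$. Taking
$E\subseteq S\setminus X$ as large as allowed, we also get, for every
$X\subseteq[n]$,
\begin{equation}\label{eq:step}
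\nu(X\cup S)\geq\nu(X)+\min\{\delta-1,|S\setminus X|\}.
\end{equation}

\begin{lemma}\label{lem:null}
If $1\leq j\leq u$ and $\rank(X)<jr$, then $\nu(X)\leq(j-1)(\delta-1)$.
\end{lemma}

\begin{IEEEproof}
We use downward induction on $j$. For $j=u$, we may enlarge $X$ until its
rank is $k-1$. A non-zero codeword vanishes on $X$, so $|X|\leq n-d$,
and~\eqref{eq:opt} gives the claim.

For $j<u$, choose a repair set $S$ with $\spn(S)\not\subseteq\spn(X)$.
Then $|S\setminus X|\geq\delta$, since otherwise
$\spn(S)=\spn(S\cap X)$. As $\rank(X\cup S)<(j+1)r$, \eqref{eq:step} and
the induction hypothesis give
$\nu(X)+\delta-1\leq\nu(X\cup S)\leq j(\delta-1)$.
\end{IEEEproof}

\begin{lemma}[{cf.~\cite[Theorem 9]{SDYL}}]\label{lem:sets}
The repair sets partition $[n]$, and $\cC|_S$ is an $[a,r,\delta]_q$ code
for each repair set $S$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:null} with $j=1$, every set of rank less than $r$ has
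nullity $0$. In particular, no column is zero. A repair set $S$ has
$\nu(S)\geq1$ by~\eqref{eq:step}, so $\rank(S)=r$. The classical
Singleton bound now forces $\cC|_S$ to be an $[a,r,\delta]_q$ code.

If $T\neq S$ is another repair set, then $T\setminus S\neq\emptyset$, and
so $\nu(S\cup T)\geq\nu(S)+1=\delta$ by~\eqref{eq:step}.
Lemma~\ref{lem:null} with $j=2$ gives $\rank(S\cup T)\geq2r$. Thus
$\spn(S)\cap\spn(T)=\{0\}$, and since no column is zero,
$S\cap T=\emptyset$.
\end{IEEEproof}

We can now prove the main theorem. Let $\psi(x)$ denote the least prime
power that is at least $x$.

\begin{theorem}[{\cite[Theorem 5]{CS}}]\label{th:main}
Let $\cC$ be an optimal $[n,k,d]_q$ LRC with all-symbol
$(r,\delta)$-locality, where $n=m(r+\delta-1)$, $k=ur$, and $u\geq2$. If
$r$ is even and $m\geq u+1$, then
\[
q\geq\psi\left(\left(\left(\frac kr+1\right)
\left\lfloor\frac{2r+2\delta-2}{r}\right\rfloor-1\right)^{2/r}\right).
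\]
If $r$ is odd and $m\geq u+2$, then
\[ q\geq\psi\left(\left(\frac kr\right)^{2/(r+1)}\right). \]
\end{theorem}

\begin{IEEEproof}
Write $r+e=2s$ with $e\in\{0,1\}$, and let $w\eqdef s+\delta-1$. In both
cases $m\geq u+1+e$. By Lemma~\ref{lem:sets}, we may choose disjoint
repair sets $S_0,\dots,S_u$, with union $X$, and a set $Z$ of $e$
coordinates outside $X$. Define
\[
\cC'\eqdef\{c|_X : c\in\cC,\ c|_Z=0\}
\ \subseteq\ \cA\eqdef\cC|_{S_0}\times\dots\times\cC|_{S_u}.
\]

By~\eqref{eq:opt}, a non-zero codeword has at most $ua-\delta$ zeros. If
it vanishes on $Z$, its weight on $X$ is therefore at least
\[ (u+1)a-(ua-\delta-e)=a+\delta+e=2w+1. \]
Hence $\cC'$ has distance at least $2w+1$ and dimension at least $ur-e$.
Since $\dim\cA=(u+1)r$, there are at most $q^{r+e}=q^{2s}$ cosets of
$\cC'$ in $\cA$. Each coset contains at most one vector of weight at most
$w$, so
\begin{equation}\label{eq:pack}
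\text{$\cA$ has at most $q^{2s}-1$ non-zero vectors of weight at most $w$.}
\end{equation}

We now exhibit such vectors. Let $t\eqdef\lfloor 2a/r\rfloor$ if $r$ is
even, and $t\eqdef1$ if $r$ is odd. In each $S_i$ choose $t$ disjoint
blocks of size $r-s$. At least $q^s-1$ non-zero words of $\cC|_{S_i}$
vanish on a given block, and they have weight at most $a-(r-s)=w$. No
non-zero word vanishes on two blocks: this could only happen for even
$r$, and its weight would be at most $a-r<\delta$. Padded with zeros, all
these words belong to $\cA$. By~\eqref{eq:pack},
\[
(u+1)\,t\,(q^s-1)\leq q^{2s}-1,
\qquad\text{that is,}\qquad
q^s\geq(u+1)t-1.
\]
Substituting $s$ and $t$, and recalling that $q$ is a prime power, gives
both claims.
\end{IEEEproof}

\begin{remark}
As in~\cite{CS}, we have assumed $\delta\geq2$. For $\delta=1$ an optimal
code is MDS, and the proof of Theorem~\ref{th:main} applies unchanged to
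any partition of $[n]$ into sets of size $r$.
\end{remark}

\begin{remark}\label{rem:odd}
For odd $r\geq3$, the hypothesis $m\geq u+2$ can be weakened to
$m\geq u+1$. Keep $s$ and $w$, but take $Z=\emptyset$. Then $\cC'$ has
$q^{2s-1}$ cosets in $\cA$, and distance at least $a+\delta=2w$. Since
$a\geq2s$, each $S_i$ contains two disjoint blocks of size $s$. Each block
supplies $q^{s-1}-1$ non-zero words of weight at most $w-1$, and no word
is supplied twice. Hence $2(u+1)(q^{s-1}-1)<q^{2s-1}$, and as $s\geq2$,
this gives $u+1<q^s$. For $r=1$ the hypothesis is needed: repeating each
symbol of the binary $[u+1,u,2]$ code $\delta$ times gives an optimal LRC
for every $u$.
\end{remark}

\section{Cyclic Maximally Recoverable Codes}\label{sec-mr}

This section has two parts. The first verifies the cyclic codes
of~\cite{CS}, which show that Theorem~\ref{th:main} can be tight. The
second decides when the code of~\cite{GGY} with the same parameters can
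be made cyclic.

In both parts $r,\delta\geq2$ and $n=q-1=ma$ with $m\geq4$. We let
$\alpha$ be a primitive element of $\F_q$, and $U$ the group of order $a$
generated by $\beta\eqdef\alpha^m$. Our $q$ is the $q^b$ of~\cite{CS},
and $m\geq4$ follows from the hypotheses of each of Theorems~6 and~9
there.

\subsection{The Cyclic Construction}

\begin{construction}[\cite{CS}]\label{con:cyc}
Assume $\gcd(\delta,m)=1$. Take the cyclic code of length $n$ over $\F_q$
whose roots are $1$, $\alpha^\delta$, and $\alpha^{ja+t}$ for
$1\leq j\leq m$ and $1\leq t\leq\delta-1$.
\end{construction}

The following proof keeps the key step of~\cite[Lemma 8]{CS}, which
compares the constant terms of two polynomials.

\begin{theorem}[{\cite[Theorem 6]{CS}}]\label{th:mr}
Construction~\ref{con:cyc} gives an $(n,r,2,\delta,q)$-MR code. Its
distance is $\delta+2$ if $r>2$, and $2\delta+1$ if $r=2$.
\end{theorem}

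\begin{IEEEproof}
There are $m(\delta-1)+2$ distinct roots, so $k=mr-2$. Label coordinate
$i$ by $x=\alpha^i$. The map $x\mapsto x^a$ takes $m$ distinct non-zero
values, one on each coset of $U$. Inverting a Vandermonde matrix, we see
that the code is defined by
\[
\sum_x c_x=\sum_x c_xx^\delta=0,\qquad
\sum_{x\in S}c_xx^t=0\quad
(S\text{ a coset of }U,\ 1\leq t\leq\delta-1).
\]
Thus the cosets are repair sets.

Let a codeword $c$ be supported on one of the prescribed erasure
patterns. It vanishes on each coset with only $\delta-1$ erasures. If a
coset has $\delta+1$ erasures, the checks with exponents
$0,\dots,\delta$ force $c=0$. Otherwise, $c$ is supported on two
$\delta$-subsets $E_1,E_2$ of different cosets. Put
\[
\sigma_i\eqdef\sum_{x\in E_i}c_x,\qquad
\tau_i\eqdef\sum_{x\in E_i}c_xx^\delta,\qquad
p_i\eqdef\prod_{y\in E_i}(-y).
\]
Expanding $\sum_{x\in E_i}c_x\prod_{y\in E_i}(x-y)=0$ gives
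$\tau_i+p_i\sigma_i=0$. Since $\sigma_1+\sigma_2=\tau_1+\tau_2=0$, we get
$(p_1-p_2)\sigma_1=0$. For $x_i\in E_i$ we have
$p_1/p_2\in(x_1/x_2)^\delta U$. This coset is not $U$, because
$\F_q^*/U$ has order $m$, which is coprime to $\delta$. Hence
$\sigma_1=\sigma_2=0$, and the checks with exponents $0,\dots,\delta-1$ on
each $E_i$ force $c=0$. So the code is MR.

It follows that a non-zero codeword has weight at least $\delta+2$ if its
support lies in one coset, which requires $r>2$, and at least $2\delta+1$
otherwise. The matching upper bounds are~\eqref{eq:singleton}.
\end{IEEEproof}

For $r=2$ this code is an optimal LRC with $u=m-1$, and
Theorem~\ref{th:main} requires a field of size at least $\psi(n-1)$. As
noted in~\cite{CS}, the size $n+1$ is therefore the least possible
whenever neither $n-1$ nor $n$ is a prime power.

\subsection{Permuting the Non-cyclic Construction}

\begin{construction}[{\cite{GGY}, as given in \cite[Construction 2]{CS}}]
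\label{con:ggy}
Let $\lambda=\alpha^\ell$ with $\gcd(\ell,m)=1$. Label coordinate $jm+i$
by $(i,\beta^j)\in[m]\times U$. Take the code whose dual consists of all
vectors
\[
f(i,y)=A\lambda^i+P_i(y)+By^\delta,\qquad
A,B\in\F_q,\quad P_i\in\spn\{y,y^2,\dots,y^{\delta-1}\}.
\]
\end{construction}

\begin{theorem}\label{th:perm}
The code of Construction~\ref{con:ggy} can be permuted into a cyclic code
if and only if $\lambda^m=1$. This condition implies $\gcd(a,m)=1$.
\end{theorem}

\begin{IEEEproof}
If $\lambda^m=1$, then $a\mid\ell$, so $\gcd(a,m)=1$. The map
$(i,y)\mapsto((i+1)\bmod m,\beta y)$ is then an $n$-cycle that preserves
the dual code. Listing the coordinates along it makes the code cyclic.

Conversely, suppose an $n$-cycle $\pi$ preserves the code, and hence its
dual. Call the sets $\{i\}\times U$ \emph{rows}. If $(A,B)\neq(0,0)$, then
$f$ has at most $\delta$ zeros in each row, so its weight is at least
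$m(r-1)>r+1$. If $A=B=0$, a row with $P_i\neq0$ has at most $\delta-2$
zeros, and any $\delta-2$ zeros can be prescribed. The supports of the
dual words of weight $r+1$ are thus exactly the $(r+1)$-subsets of rows.
It follows that $\pi$ permutes the rows, necessarily as an $m$-cycle
$\rho$.

Since $\delta<a$, the only dual words that are constant on every row are
those of the form $f(i,y)=A\lambda^i$. Hence
$\lambda^{\rho(i)}=\kappa\lambda^i$ for some $\kappa\in\F_q^*$ and all
$i$. Following $\rho$ from $i=0$ shows that $\kappa^m=1$ and that
$\lambda$ is a power of $\kappa$. So $\lambda^m=1$.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{th:perm} contains~\cite[Theorem 9]{CS}, which derives the
weaker necessary condition $\gcd(a,m)\mid\delta$ under additional
hypotheses. It also shows that the sufficiency part
of~\cite[Theorem 8]{CS} needs the assumption $\lambda^m=1$. For example,
$q=125$, $r=3$, $\delta=2$, $m=31$, and $\lambda=\alpha$ satisfy the
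condition $\gcd(m,a/\gcd(a,\delta))=1$ stated there, but
$\lambda^m\neq1$. This has no bearing on Theorems~\ref{th:main}
and~\ref{th:mr}.
\end{remark}

\section{Conclusion}\label{sec-con}

We proved the Cai--Schwartz bound in full by packing spheres in the
product of $u+1$ local codes. The same count removes the extra repair set
required for odd $r\geq3$.

Our count uses only vectors supported on a single repair set, and in
general only some of those. Any better estimate of the number of vectors
in~\eqref{eq:pack} improves the bound. We have not determined the
smallest field size for $r\geq3$, a question raised in~\cite{CS}.

\end{document}
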